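\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]

\title{Critical vertices and primitive bounds of a 2-structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A vertex of a primitive 2-structure is critical if its deletion destroys primitivity. Schmerl and Trotter described the finite primitive structures all of whose vertices are critical. We give a structure theorem for an arbitrary number $k$ of noncritical vertices. The 2-structure consists of a core of $O(k+1)$ vertices, of $O(k+1)$ path-like pieces called bridges, and of half-graph-like pieces, called ladders, attached to the core. The constants are absolute and, conversely, every vertex of a bridge or a ladder is critical. The proof rests on a decomposition of primitive extensions. This decomposition also shows that, in every hereditary class definable in counting monadic second-order logic, a member which has a primitive extension in the class has one of linear size. For permutations, we determine the least size exactly.
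\end{abstract}

\section{Introduction}

Primitive structures, also known as prime, indecomposable or simple structures, are the building blocks of the clan decomposition of graphs, tournaments, posets and permutations \cite{EHR99}. Two questions run through their study. How many vertices must be added to a structure to make it primitive? Which vertices can be deleted from a primitive structure so that it stays primitive?

The first question goes back to Sumner \cite{S71}, Moon \cite{M72} and Erd\H{o}s, Hajnal and Milner \cite{EHM72}. Boussa\"{\i}ri and Ille \cite{BI14} answered it for graphs, and Boussa\"{\i}ri, Ille and Woodrow \cite{BIW14} for all 2-structures. In these works, the new vertices may be joined freely to the old ones. Brignall, Ru\v{s}kuc and Vatter \cite{BRV11} posed the problem within an arbitrary class, to which the extension must belong. They proved that $\lceil (n+1)/2\rceil$ new points suffice for a poset or a permutation on $n$ points. Brignall \cite[Section~2.4]{B10} records that it is not known when fewer points suffice for a permutation. In a general hereditary class, it is not clear that there is any reasonable bound, since a single graph can have infinitely many minimal primitive extensions \cite{G97}.

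For the second question, call a vertex \emph{critical} if it cannot be deleted. Schmerl and Trotter \cite{ST93} listed the primitive binary structures without noncritical vertices (see also \cite{B94}). Following Boudabbous and Ille \cite{BI09}, the tournaments and the digraphs with exactly one noncritical vertex were described in \cite{BBD07,BBE15}. A closely related problem is to describe the primitive structures which are minimal subject to containing $k$ given vertices. It was solved for $k\leq 2$ by Cournier and Ille \cite{CI98}, and for triangle-free graphs and $k=3$ in \cite{AB14}. For arbitrary $k$, both problems were solved for trees \cite{M21}. We know of no earlier general description. In this paper, we treat all $k$ and all finite 2-structures, and we apply the same method to the first question.

We now fix the terminology. All structures are finite. A \emph{2-structure} $\sigma$ has a vertex set $V(\sigma)$, of size $\nu(\sigma)$, and gives a label $\sigma(u,v)$ to each ordered pair of distinct vertices. We assume that $\sigma$ is \emph{reversible}, that is, $\sigma(v,u)=\sigma(u,v)^\star$ for an involution $\star$ of the labels. This is no loss of generality, because $(u,v)$ can be relabelled by $(\sigma(u,v),\sigma(v,u))$. The substructure induced by $W$ is $\sigma[W]$, and the one obtained by deleting $W$ is $\sigma-W$. A vertex $z\notin W$ is \emph{uniform} on $W$ if $\sigma(z,w)$ is the same for all $w\in W$. Otherwise $z$ \emph{splits} $W$. A \emph{clan} is a set of vertices which no vertex splits. A clan $C$ is \emph{nontrivial} if $2\leq|C|<\nu(\sigma)$. We call $\sigma$ \emph{primitive} if $\nu(\sigma)\geq3$ and $\sigma$ has no nontrivial clan. A vertex $v$ of a primitive $\sigma$ is \emph{critical} if $\sigma-v$ is not primitive.

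Two vertices $u\neq v$ are \emph{twins} in $\sigma$ if $\{u,v\}$ is a clan. We also use an extra symbol $\infty$, and say that $u$ and $\infty$ are \emph{twins} in $\sigma$ if $V(\sigma)\setminus\{u\}$ is a clan. The following two kinds of sequences of distinct vertices consist of critical vertices.
\begin{itemize}
\item A sequence $(p_1,\dots,p_m)$ is a \emph{bridge} if the other vertices can be partitioned into sets $A$ and $B$, with $|A|\geq2$ and $B\neq\emptyset$, such that
\[
A\cup\{p_1,\dots,p_{i-1}\}\ \text{is a clan of}\ \sigma-p_i\qquad(1\leq i\leq m).
\]
\item A sequence $(x_1,\dots,x_m)$, with $m\geq 2$ even, is a \emph{ladder} if there are distinct $x_0,x_{m+1}\in(V(\sigma)\setminus\{x_1,\dots,x_m\})\cup\{\infty\}$, called its \emph{ends}, such that
\[
x_{i-1}\ \text{and}\ x_{i+1}\ \text{are twins in}\ \sigma-x_i\qquad(1\leq i\leq m).
\]
\end{itemize}
The middle part of a path is a bridge, and a half-graph is built from ladders. The labels on a bridge or a ladder are described explicitly in Remark~\ref{Rshape}.

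Our main result, Theorem~\ref{Tmain}, states that these two constructions account for all but a few of the critical vertices. Let $\sigma$ be primitive with $k$ noncritical vertices, and set $n=\max(k,3)$. Then $V(\sigma)$ is partitioned into
\begin{center}
a core of at most $1249n$ vertices, at most $108n$ bridges,\\
and ladders whose ends lie in the core or equal $\infty$.
\end{center}
Any such core contains the $k$ noncritical vertices, so its size is optimal up to a constant factor, for every $\sigma$. We have not tried to optimize the constants. They do not depend on the number of labels. If $\sigma$ is minimal subject to containing $n$ given vertices, the same description holds without ladders. As a consequence, a primitive graph with $k$ noncritical vertices has clique-width $O(k+1)$ (Corollary~\ref{Cwidth}).

The main tool is the notion of a strand. Two sets \emph{overlap} if they intersect and neither contains the other. Let the \emph{defect} $d(\sigma)$ be the largest size of a family of nontrivial clans of $\sigma$ no two of which overlap. Thus $d(\sigma)\leq\nu(\sigma)-2$ when $\nu(\sigma)\geq 2$. We prove in Theorem~\ref{Tstrands} that every primitive extension of $\sigma$ contains one obtained by adding at most $12d(\sigma)+8$ strands.

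Given a class $\mathcal C$ and $\sigma\in\mathcal C$, the \emph{primitive bound} $p_{\mathcal C}(\sigma)$ is the least number of vertices that must be added to $\sigma$ to obtain a primitive member of $\mathcal C$. It is infinite if there is no such extension. Suppose that $\mathcal C$ is hereditary and definable in counting monadic second-order logic. This covers every class given by finitely many forbidden substructures. We show in Theorem~\ref{Tlinear} that there is a constant $K_{\mathcal C}$ such that, for $\nu(\sigma)\geq 3$,
\[
p_{\mathcal C}(\sigma)\ \text{is finite}\ \Longrightarrow\ p_{\mathcal C}(\sigma)\leq K_{\mathcal C}\,d(\sigma).
\]
So the linear growth found in \cite{BRV11} for posets and permutations is the fastest that occurs in any such class. Lastly, Theorem~\ref{Tperm} settles the question recorded in \cite{B10}. The primitive bound of an imprimitive permutation on at least three points is
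\[
\lceil(\mu+\eta)/2\rceil,
\]
where $\mu$ is the number of its minimal nontrivial clans and $\eta\in\{0,1,2\}$ is explicit.

\section{Clans and roots}

We use the following standard facts \cite{EHR99}. If $C$ is a clan of $\sigma$, then $C\cap W$ is a clan of $\sigma[W]$, and each clan of $\sigma[C]$ is a clan of $\sigma$. If two clans $C$ and $D$ intersect, then $C\cap D$ and $C\cup D$ are clans. If they overlap, then $C\setminus D$ is a clan too.

An \emph{atom} is a nontrivial clan which is minimal under inclusion. By the preceding facts, an atom which overlaps a clan has exactly two vertices.

\begin{thm}[Ehrenfeucht and Rozenberg \cite{ER90}]\label{TER}
If $\sigma$ and $\sigma[Z]$ are primitive and $|V(\sigma)\setminus Z|\geq2$, then there are distinct $x,x'\notin Z$ such that $\sigma[Z\cup\{x,x'\}]$ is primitive.
\end{thm}

Let $x\notin U$, and let $t\neq t'$ belong to $U\cup\{\infty\}$. The definition of twins gives
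\begin{equation}\label{Etwins}
\text{if $t,t'$ are both twins of $x$ in $\sigma[U\cup\{x\}]$, then they are twins in $\sigma[U]$.}
\end{equation}
Suppose that $\sigma[Z]$ is primitive and $\sigma[Z\cup\{x\}]$ is not. A nontrivial clan of the latter is either $Z$ or a pair containing $x$. By \eqref{Etwins}, there is exactly one such clan. So $x$ has a unique twin $t\in Z\cup\{\infty\}$ in $\sigma[Z\cup\{x\}]$. We call $t$ the \emph{root} of $x$ over $Z$. If $t\in Z$, then replacing $t$ by $x$ in $Z$ gives an isomorphic substructure. The next lemma is also classical \cite{ER90}.

\begin{lem}\label{Lpair}
Let $\sigma[Z]$ be primitive, and let $x\neq x'$ have roots $s$ and $t$ over $Z$. Then $\sigma[Z\cup\{x,x'\}]$ is primitive if and only if $s\neq t$ and $x',t$ are not twins in it.
\end{lem}

\begin{proof}
If $s=t$, then $\{s,x,x'\}$ or $Z$ is a nontrivial clan. Let $s\neq t$. A nontrivial clan contains $Z$ or has at most one vertex in $Z$. By uniqueness of roots, such a clan exists exactly when $x,s$ are twins or $x',t$ are twins. These two conditions are equivalent. If $s,t\in Z$, both say that $\sigma(x,x')=\sigma(s,t)$. If $t=\infty$, both say that $\sigma(x',x)=\sigma(x',s)$. The case $s=\infty$ is symmetric.
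\end{proof}

\section{Strands of a 2-structure}

A \emph{chain} is a sequence $(q_0,\dots,q_k)$ of distinct vertices such that, for $2\leq j\leq k$, the vertex $q_j$ is uniform on $\{q_0,\dots,q_{j-2}\}$ and
\[
\sigma(q_j,q_{j-1})\neq c_j,\qquad\text{where }c_j=\sigma(q_j,q_0).
\]
For graphs, these are the chains of \cite{CKOS16}. For permutations, they correspond to the pin sequences of \cite{BHV08}. A vertex $z$ outside the chain is
\begin{itemize}
\item \emph{inner} if $\sigma(q_j,z)=c_j$ for $2\leq j\leq k$;
\item \emph{outer} if $z$ is uniform on $\{q_0,\dots,q_{k-1}\}$.
\end{itemize}
A chain is a \emph{strand} of $\sigma$ if each vertex outside it is inner or outer. A single vertex is a strand. For a segment $(q_g,\dots,q_h)$ of a chain, the earlier vertices of the chain are inner and the later ones are outer. Hence a segment of a strand is a strand. It remains one in any substructure which contains it.

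\begin{lem}\label{Lswallow}
Let $(q_0,\dots,q_k)$ be a strand of $\sigma$, and let $C$ be a clan with $|C|\geq2$. If $q_j\in C$ for some $2\leq j\leq k-1$, then $\{q_2,\dots,q_k\}\subseteq C$.
\end{lem}

\begin{proof}
Take $z\in C\setminus\{q_j\}$. Suppose that $z$ is outer or comes after $q_j$. Then $z$ is uniform on $\{q_{j-2},q_{j-1}\}$ and $q_j$ is not, so one of these two vertices is in $C$. We may therefore assume that $z$ is inner or comes before $q_j$. For $j\leq l<k$, the vertex $q_{l+1}$ splits $\{z,q_l\}$. Hence $q_j,\dots,q_k\in C$.

Suppose that the conclusion fails, and let $f$ be the largest index with $q_f\notin C$. We have $2\leq f\leq k-2$. Since $q_f$ splits $\{q_{f-2},q_{f-1}\}$, one of these vertices, say $q_e$, is outside $C$. Now $q_{f+1}$ splits $\{q_e,q_f\}$ and $q_{f+2}$ does not. This is impossible, since $q_{f+1},q_{f+2}\in C$ and $q_e,q_f\notin C$.
\end{proof}

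We next describe how to destroy one atom. For graphs, the resulting sequence is a reducing pseudopath in the sense of Zverovich \cite{Z03}. It will be important that it is found by a breadth-first search of the whole of $\sigma$.

Let $\sigma$ be primitive, let $Y\subseteq V(\sigma)$, and let $W$ be an atom of $\sigma[Y]$. Set $N_0=W$, and obtain $N_{j+1}$ from $N_j$ by adding all vertices of $\sigma$ which split $N_j$. These sets exhaust $V(\sigma)$ by primitivity. The \emph{level} of $z$ is the least $j$ with $z\in N_j$. Thus
\begin{equation}\label{Elevel}
\text{a vertex of level $j\geq2$ is uniform on $N_{j-2}$ and splits $N_{j-1}$.}
\end{equation}
Call a vertex $z\notin Y\setminus W$ \emph{$W$-like} if each vertex of $Y\setminus W$ is uniform on $W\cup\{z\}$. As long as all vertices of $N_j$ are $W$-like, $N_{j+1}$ is disjoint from $Y\setminus W$. So there is a least $k\geq1$ such that some vertex $p_k$ of level $k$ is not $W$-like, and we have $N_k\cap Y=W$. For $j=k,\dots,2$, use \eqref{Elevel} to choose $p_{j-1}$ of level $j-1$ such that $p_j$ splits $W\cup\{p_{j-1}\}$. Then $P=(p_1,\dots,p_k)$ is a chain disjoint from $Y$. We call it an \emph{escape} from $W$.

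\begin{lem}\label{Lescape}
Let $C$ be a clan of $\sigma[Y\cup P]$ with $|C|\geq2$. Then $|C\cap Y|\geq2$, $C\cap Y\neq W$, and one of the following holds:
\begin{enumerate}
\item $P\cap C=\emptyset$ and $W\not\subseteq C$;
\item $P\subseteq C$ and $W\cap C\neq\emptyset$.
\end{enumerate}
\end{lem}

\begin{proof}
If $P\cap C=\emptyset$, then $W\not\subseteq C$ because $p_1$ splits $W$, and we are done. Otherwise, let $i$ be least with $p_i\in C$. The vertex $p_i$ splits $U=W\cup\{p_1,\dots,p_{i-1}\}$, whereas every other vertex of $(Y\cup P)\setminus U$ is uniform on $U$. So $C$ meets $U$, and there is $a\in C\cap W$.

Since $p_{l+1}$ splits $\{a,p_l\}$, we get $p_i,\dots,p_k\in C$. Since $p_k$ is not $W$-like, some $y\in Y\setminus W$ is in $C$. It remains to see that $i=1$. If $i\geq2$, then $p_1\notin C$, so there is $b\in W\setminus C$. The set $\{b,p_{i-1}\}$ is disjoint from $C$, and it is split by $p_i$ but not by $y$. This is a contradiction.
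\end{proof}

\begin{thm}\label{Tstrands}
Let $\sigma$ be primitive, and let $X\subseteq V(\sigma)$ with $|X|\geq3$. There is $Y\supseteq X$ such that $\sigma[Y]$ is primitive and $Y\setminus X$ is partitioned into at most $12d(\sigma[X])+8$ strands of $\sigma[Y]$.
\end{thm}

\begin{proof}
Set $Y_0=X$. While $\sigma[Y_{i-1}]$ is not primitive, choose an atom $W_i$ of it and an escape $P_i$ from $W_i$, and set $Y_i=Y_{i-1}\cup P_i$. Let $Y=Y_m$ be the final set. Repeated use of Lemma~\ref{Lescape} gives
\begin{equation}\label{Ewhole}
|W_l\cap X|\geq2,\qquad\text{and}\qquad P_i\subseteq W_l\ \text{or}\ P_i\cap W_l=\emptyset\quad\text{for }i<l.
\end{equation}

First, we bound $m$. Set $d_i=d(\sigma[Y_i])$. Take $d_i$ nontrivial clans of $\sigma[Y_i]$, no two overlapping. By Lemma~\ref{Lescape}, their intersections with $Y_{i-1}$ are nontrivial clans of $\sigma[Y_{i-1}]$ other than $W_i$, and no two of these overlap. If two members of the family have the same intersection $D$, then they are $D$ and $D\cup P_i$, and $D$ overlaps $W_i$. This happens for at most one $D$. Indeed, if it happened for $D\neq D'$, then $D\cup P_i$ and $D'\cup P_i$ would be nested, say $D\subsetneq D'$, and $D\cup P_i$ would overlap $D'$. Therefore $d_i\leq d_{i-1}+1$. If $|W_i|\geq3$, then $W_i$ overlaps no clan. In that case, the intersections are distinct and $W_i$ can be added to them, so $d_i\leq d_{i-1}-1$.

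Let $e$ be the number of steps with $|W_i|=2$. These $e$ pairs lie in $X$, and they form a forest. Indeed, suppose that some of them form a cycle, and let $W_i$ be the earliest pair on it. The other pairs of the cycle are clans of $\sigma[Y_i]$, so the first vertex of $P_i$ splits none of them. Then it cannot split $W_i$, a contradiction. By growing each tree of the forest one edge at a time, we obtain $e$ clans of $\sigma[X]$, no two overlapping, of which at most one is trivial. Hence $e\leq d_0+1$. The number of other steps is at most $d_0+e$. Consequently
\[
m\leq 3d_0+2.
\]

Second, we cut the escapes into strands. Let $k_i$ be the length of $P_i$, and let $P_i^-$ be $P_i$ without its last vertex. Call $z$ \emph{deep at step $i$} if its level at that step lies between $2$ and $k_i-1$. Such a vertex lies outside $Y_{i-1}$, is uniform on $W_i$, and is $W_i$-like. Say that $z\notin P_i^-$ \emph{disturbs} $P_i^-$ if it is neither inner nor outer for this chain. By \eqref{Elevel}, vertices of level at most $1$ are inner, and vertices of level at least $k_i$ are outer. So a vertex which disturbs $P_i^-$ is deep at step $i$. We claim that
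\begin{equation}\label{Edeep}
\text{a vertex $z$ which is deep at step $l$ disturbs no $P_i^-$ with $i<l$.}
\end{equation}
We use \eqref{Ewhole}. If $P_i\subseteq W_l$, then $z$ is outer. If $P_i\cap W_l=\emptyset$, then $z$ has the same labels towards $P_i$ as a vertex $x\in W_l\cap X$. As $x$ is not deep at step $i$, it is inner or outer, and so is $z$. This proves \eqref{Edeep}.

It follows that each vertex disturbs at most one of the chains $P_i^-$. Moreover, a vertex of $Y$ which disturbs $P_i^-$ belongs to some $P_l$ with $l>i$. By \eqref{Edeep}, it is the first or the last vertex of $P_l$. So there are at most $2m$ pairs $(z,i)$ such that $z\in Y$ disturbs $P_i^-$.

For each such pair, let $j$ be the level of $z$ at step $i$, and cut $P_i^-$ just before its vertex of level $j$. By \eqref{Elevel}, $z$ is outer for every segment before the cut and inner for every segment after it. The resulting segments are therefore strands of $\sigma[Y]$, and there are at most $3m$ of them. Together with the last vertices of the $P_i$, they give at most $4m\leq12d_0+8$ strands.
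\end{proof}

\section{Bridges of a primitive 2-structure}

A vertex $v$ of a primitive 2-structure $\sigma$ is a \emph{pivot} if there are twins in $\sigma-v$, one of which may be $\infty$. We show that most vertices of a strand are not pivots, and that they can be critical only by lying on a bridge.

\begin{lem}\label{Lbridge}
Let $(q_0,\dots,q_k)$ be a strand of a primitive 2-structure $\sigma$, and let $6\leq j\leq k-6$. Suppose that the function $c:i\mapsto c_i$ is either constant on $[3,k-2]$, or nonconstant on each of $[3,j-3]$ and $[j+4,k-2]$. Then $q_j$ is not a pivot. If $q_j$ is critical, then $(q_4,\dots,q_{k-3})$ or its reverse is a bridge.
\end{lem}

\begin{proof}
Set $R=[3,k-2]$, $R_1=[3,j-2]$ and $R_2=[j+3,k-2]$. Call $c$ and the constant functions on $R$ \emph{standard}. By hypothesis,
\begin{equation}\label{Estandard}
\text{standard functions which agree on $R_1$, or on $R_2$, agree on $R$.}
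\end{equation}
The \emph{profile} of a vertex $u$ is the function $i\mapsto\sigma(q_i,u)$, for $i\in R$ with $q_i\neq u$. A vertex outside $\{q_2,\dots,q_{k-1}\}$ is \emph{plain}. The profile of a plain vertex is standard. We also need three other profiles. In each case, the last assertion follows from the hypothesis on $c$.
\begin{itemize}
\item The profile of $q_{j-1}$ is constant on $[3,j-3]$ and takes another value at $j-2$. On $R_1$, it agrees with no standard function.
\item The profile of $q_{j+2}$ is constant on $R_1$, differs from $c$ at $j+3$, and equals $c$ afterwards. On $R_2$, it agrees with no standard function.
\item The profile of $q_{j+1}$ is constant on $R_1$, differs from $c$ at $j+2$, and equals $c$ afterwards. On $R_2\cup\{j+2\}$, it agrees with no standard function.
\end{itemize}

Let $C$ be a nontrivial clan of $\sigma-q_j$. We apply Lemma~\ref{Lswallow} in $\sigma-q_j$ to the segments before and after $q_j$. Either $C$ contains the \emph{head} $\{q_2,\dots,q_{j-1}\}$, or it is disjoint from $\{q_2,\dots,q_{j-2}\}$. Either $C$ contains the \emph{tail} $\{q_{j+3},\dots,q_k\}$, or it is disjoint from $\{q_{j+3},\dots,q_{k-1}\}$.

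Suppose that $C$ contains neither. The profiles of its vertices agree on $R_1\cup R_2$. By comparing them on $R_1$, then on $R_2$, then on $R_2\cup\{j+2\}$, we find successively that $q_{j-1}$, $q_{j+2}$ and $q_{j+1}$ are not in $C$. So all vertices of $C$ are plain. Their profiles agree at $j$ by \eqref{Estandard}. Thus $C$ is a nontrivial clan of $\sigma$, a contradiction.

Suppose that $C$ contains both. Then $q_{j+2}\in C$, because its profile is not constant on $R_2$. Similarly $q_{j+1}\in C$. Every vertex outside $C\cup\{q_j\}$ is now plain, and its profile is constant by \eqref{Estandard}. Thus $C\cup\{q_j\}$ is a nontrivial clan of $\sigma$, a contradiction.

So $C$ contains exactly one of the head and the tail. In particular, it has at least four vertices and omits at least three vertices of $\sigma-q_j$. As $C$ was arbitrary, $q_j$ is not a pivot. If $q_j$ is critical, such a clan $C$ exists. Let $C_0$ be the set of its plain vertices.

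First, assume that $C$ contains the head. By \eqref{Estandard}, the vertices of $C_0$ have profile $c$. Also $\sigma(q_{k-1},z)=c_{k-1}$ for $z\in C_0$, because $q_{k-1}\notin C$. The other plain vertices are uniform on $C$, and have constant profiles by \eqref{Estandard}. Hence $C_0\cup\{q_2,\dots,q_{i-1}\}$ is a clan of $\sigma-q_i$ for $4\leq i\leq k-3$. This gives the bridge $(q_4,\dots,q_{k-3})$.

Second, assume that $C$ contains the tail. Since $q_3\notin C$, the labels $c_{j+3},\dots,c_k$ have a common value $\lambda$. By \eqref{Estandard}, $c$ equals $\lambda$ on $R$, so all plain profiles are constant. For $z\in C_0$, we have $\sigma(q_i,z)=\lambda^\star$ when $2\leq i\leq j-2$, and hence when $2\leq i\leq k-2$. The other plain vertices are uniform on $C\cup\{q_3,\dots,q_{k-2}\}$. Hence $C_0\cup\{q_{i+1},\dots,q_{k-1}\}$ is a clan of $\sigma-q_i$ for $4\leq i\leq k-3$. This gives the bridge $(q_{k-3},\dots,q_4)$.
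\end{proof}

\begin{cor}\label{Ctrim}
From a strand of a primitive 2-structure, one can remove at most $26$ vertices so that the rest forms at most three segments with the following properties. None of them contains a pivot. Each of them which contains a critical vertex is, up to reversal, a bridge.
\end{cor}

\begin{proof}
A segment of a bridge is a bridge. Let $(q_0,\dots,q_k)$ be the strand. If $c$ is constant on $[3,k-2]$, keep the indices in $[6,k-6]$ and apply Lemma~\ref{Lbridge}. Otherwise, let $[3,f]$ and $[l,k-2]$ be the maximal initial and final intervals of $[3,k-2]$ on which $c$ is constant. Keep the indices in
\[
[6,f-4],\qquad[f+4,l-5],\qquad[l+3,k-6].
\]
At most $6+7+7+6$ indices are removed. For the three intervals, apply Lemma~\ref{Lbridge} to $(q_0,\dots,q_{f+2})$, to the whole strand, and to $(q_{l-3},\dots,q_k)$ respectively.
\end{proof}

\section{Ladders of a primitive 2-structure}

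The first assertion below is a form of the known description of partially critical structures (see \cite{BDI08} for graphs). We prove it because we need this precise form. The graph $\Gamma$ in the proof is the indecomposability graph of \cite{BI09}. The second assertion will keep the ends of the ladders out of the bridges.

\begin{prop}\label{Pladders}
Let $\sigma$ and $\sigma[Y]$ be primitive, and suppose that every vertex outside $Y$ is critical in $\sigma$.
\begin{enumerate}
\item The set $V(\sigma)\setminus Y$ is partitioned into ladders of $\sigma$ with ends in $Y\cup\{\infty\}$. Each vertex of such a ladder has one of its ends as root over $Y$.
\item Each end which lies in $Y$ is noncritical in $\sigma$ or is a pivot of $\sigma[Y]$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $V=V(\sigma)$. Let $Z\supseteq Y$ induce a primitive substructure. Then $|V\setminus Z|$ is even, since otherwise repeated use of Theorem~\ref{TER} would give a noncritical vertex outside $Y$. In particular, every vertex outside such a set $Z$ has a root over $Z$. We begin by showing that
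\begin{equation}\label{Epartner}
\text{for each $v\notin Y$, there is $u\notin Y\cup\{v\}$ such that $\sigma-\{u,v\}$ is primitive.}
\end{equation}
Take $Z$ maximal such that $Y\subseteq Z\subseteq V\setminus\{v\}$ and $\sigma[Z]$ is primitive. By Theorem~\ref{TER} and maximality, some $Z_1=Z\cup\{u,v\}$ induces a primitive substructure. Suppose that $Z_1\neq V$. There are $x,x'\notin Z_1$ such that $\sigma[Z_1\cup\{x,x'\}]$ is primitive. Their roots $s,t$ over $Z_1$ are distinct by Lemma~\ref{Lpair}. Neither root is $v$, since otherwise $Z\cup\{u,x\}$ or $Z\cup\{u,x'\}$ would contradict the maximality of $Z$. By symmetry, assume that $t\neq u$.

Then $t$ is the root of $x'$ over $Z$. By Lemma~\ref{Lpair}, $x'$ and $t$ cease to be twins when $x$ is added to $Z_1\cup\{x'\}$. So they are not twins in $\sigma[Z\cup\{x,x'\}]$. If $s\neq u$, then this last substructure is primitive by Lemma~\ref{Lpair}, against maximality. Hence $s=u$, and $Z'=Z\cup\{x,v\}$ induces a primitive substructure. Consider the root of $x'$ over $Z'$.
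\begin{itemize}
\item It is not in $Z\cup\{\infty\}$, for then it would be $t$, which we have just excluded.
\item It is not $v$, for then $\sigma[Z\cup\{x,x'\}]$ would be primitive.
\item It is not $x$, for then $x'$, $x$ and $u$ would have the same labels towards $Z\cup\{v\}$, and $u$ would be the root of $x'$ over $Z_1$.
\end{itemize}
This contradiction shows that $Z_1=V$, and \eqref{Epartner} holds.

Let $\Gamma$ be the graph on $V$ whose edges are the pairs $\{u,v\}$ such that $\sigma-\{u,v\}$ is primitive. Let $v$ be a critical vertex with a neighbour $u$, and let $w$ be the root of $u$ over $V\setminus\{u,v\}$. Then $u$ and $w$ are twins in $\sigma-v$. If $w\neq\infty$, it is a second neighbour of $v$. There is no other neighbour, because $u$ and $w$ remain twins after the deletion of any other vertex. If $w=\infty$, we regard $\infty$ as the second neighbour of $v$.

By \eqref{Epartner}, each component of $\Gamma-Y$ is a cycle or a path $(x_1,\dots,x_m)$ with $m\geq2$. The two neighbours of each $x_i$ are twins in $\sigma-x_i$. An odd cycle would be a nontrivial clan of $\sigma$. For an even cycle, we would get $\sigma(x_1,x_2)=\sigma(x_1,x_4)=\dots=\sigma(x_1,x_m)$, so $x_2$ and $x_m$ would be twins in $\sigma$. Thus the component is a path. Let $x_0,x_{m+1}\in Y\cup\{\infty\}$ be the other neighbours of $x_1$ and $x_m$. Over $Y$, the vertices $x_2,x_4,\dots$ have root $x_0$, and the vertices $x_{m-1},x_{m-3},\dots$ have root $x_{m+1}$.

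Suppose that $m$ is odd. Then $x_0=x_{m+1}$, and $x_2$ and $x_{m-1}$ have the same labels towards $Y\cup\{x_1\}$. As $x_{m-1}$ is a twin of $x_0$ in $\sigma-x_m$, the vertex $x_2$ is a twin of $x_0$ in $\sigma[Y\cup\{x_1,x_2\}]$. It is also one in $\sigma-x_1$, hence in $\sigma$. This is impossible, so $m$ is even. If $x_0=x_{m+1}\in Y$, then $\{x_0,\dots,x_m\}$ is a nontrivial clan of $\sigma$. If $x_0=x_{m+1}=\infty$, then $V\setminus\{x_1,\dots,x_m\}$ is one. So the ends are distinct, and the first assertion is proved.

For the second, suppose that the end $s=x_0\in Y$ is critical in $\sigma$. The other end $t$ is the root of $x_1$ over $Y$. As $x_1$ is a neighbour of $s$ in $\Gamma$, it has a twin $w$ in $\sigma-s$. Set $t'=w$ if $w\in Y\cup\{\infty\}$, and let $t'$ be the root of $w$ over $Y$ otherwise.

We have $t'\neq s$. Indeed, otherwise $x_1$, $w$ and $s$ have the same labels towards $Y\setminus\{s\}$, and $s$ is the root of $x_1$. So both $t$ and $t'$ are twins of $x_1$ in $\sigma[(Y\setminus\{s\})\cup\{x_1\}]$. If $t=t'\in Y$, then $\sigma(s,x_1)=\sigma(s,t)=\sigma(s,w)$. If $t=t'=\infty$, then $x_1$ is uniform on $Y$, and so is $w$ unless $w=\infty$. In both cases, $x_1$ and $w$ would be twins in $\sigma$. Therefore $t\neq t'$. By \eqref{Etwins}, $t$ and $t'$ are twins in $\sigma[Y]-s$.
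\end{proof}

\section{2-structures with few noncritical vertices}

\begin{thm}\label{Tmain}
Let $\sigma$ be a primitive 2-structure, and let $X$ be a set of $n\geq3$ vertices containing all noncritical vertices. Then $V(\sigma)$ is partitioned into
\begin{itemize}
\item a set $K\supseteq X$ with $|K|\leq1249n$;
\item at most $108n$ bridges;
\item ladders whose ends belong to $K\cup\{\infty\}$.
\end{itemize}
If no proper primitive substructure of $\sigma$ contains $X$, then the partition can be chosen without ladders. Conversely, in any partition of $V(\sigma)$ into a set $K$, bridges and ladders, every noncritical vertex belongs to $K$.
\end{thm}

\begin{proof}
Take $Y$ as in Theorem~\ref{Tstrands}. Since $d(\sigma[X])\leq n-2$, the set $Y\setminus X$ is partitioned into at most $12n$ strands of $\sigma[Y]$. By Proposition~\ref{Pladders}, $V(\sigma)\setminus Y$ is partitioned into ladders.

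Apply Corollary~\ref{Ctrim} in $\sigma[Y]$ to each strand. After removing at most $312n$ vertices, we are left with a family $\mathcal S$ of at most $36n$ strands of $\sigma[Y]$ which contain no pivot of $\sigma[Y]$. Their vertices lie outside $X$, so they are critical in $\sigma$. By Proposition~\ref{Pladders}, no member of $\mathcal S$ contains an end of a ladder.

Let $Q\in\mathcal S$ and $x\notin Y$. If the root of $x$ over $Y$ is $\infty$, then $x$ is outer for $Q$. Otherwise the root is a vertex of $Y\setminus Q$, and $x$ has the same labels towards $Q$ as this vertex. Hence each member of $\mathcal S$ is a strand of $\sigma$.

Apply Corollary~\ref{Ctrim} again, now in $\sigma$, to each member of $\mathcal S$. After removing at most $936n$ vertices, we are left with at most $108n$ bridges of $\sigma$. Let $K$ consist of $X$ and all removed vertices. Then $|K|\leq1249n$, and $K\cup\{\infty\}$ contains the ends of the ladders.

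If no proper primitive substructure contains $X$, then $Y=V(\sigma)$, so there is no ladder. The converse follows from the definitions of bridges and ladders.
\end{proof}

Note that if no proper primitive substructure contains $X$, then $X$ automatically contains all noncritical vertices.

\begin{rem}\label{Rshape}
The pieces in Theorem~\ref{Tmain} have an explicit form.

Let $(p_1,\dots,p_m)$ be a bridge of a primitive $\sigma$, with sets $A$ and $B$. Each vertex of $B$ is uniform on $A\cup\{p_1,\dots,p_{m-1}\}$. For $i\geq2$, the vertex $p_i$ has a single label $c_i$ towards $A\cup\{p_1,\dots,p_{i-2}\}$. By primitivity, it has another label $d_i$ towards $p_{i-1}$. So the interior of the bridge is described by the word formed by the pairs $(c_i,d_i)$.

Let $(x_1,\dots,x_m)$ be a ladder. For $1\leq i<j\leq m$, the label $\sigma(x_i,x_j)$ depends only on the parities of $i$ and $j$. Towards the vertices outside $\{x_0,\dots,x_m\}$, each $x_i$ with $i$ even has the same labels as $x_0$, or one constant label if $x_0=\infty$. The vertices of odd index copy $x_{m+1}$ in the same way.

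The number of ladders cannot be bounded in terms of $n$. Take a large star and subdivide all its edges but one once. This tree is primitive and has a single noncritical vertex. Each subdivided edge gives a ladder with two vertices.
\end{rem}

\begin{cor}\label{Cwidth}
A primitive graph with $k$ noncritical vertices has clique-width at most $1700\max(k,3)$.
\end{cor}

\begin{proof}
Apply Theorem~\ref{Tmain} with $n=\max(k,3)$. List the vertices of $K$, then the bridges one after another, then the ladders. Group the vertices of an initial segment of this list according to their neighbourhoods outside the segment. We count the groups by Remark~\ref{Rshape}. The set $K$ contributes at most $1249n$. Each bridge contributes at most four: one for its first vertex, one for its last listed vertex, and one for each value of $c_i$. The completed ladders together contribute at most two further groups, and an incomplete ladder at most two. So there are at most $1681n+4$ groups. The graph can be built along the list with one colour for each group and one for the new vertex.
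\end{proof}

\section{Primitive bounds in hereditary classes}

\subsection{Definable classes}

Fix a finite set of labels with an involution, and regard each label as a binary relation. A class of 2-structures with these labels is \emph{hereditary} if it is closed under substructures. It is \emph{definable} if it is the class of finite models of a sentence of counting monadic second-order logic. This logic allows quantifiers over vertices and over sets of vertices, and tests on the size of a set modulo fixed integers. Classes with finitely many forbidden substructures are hereditary and definable. They include posets, $H$-free graphs and tournaments, and all finitely based classes of permutations. Perfect graphs and planar graphs are further examples.

Two structures are \emph{$r$-equivalent} if they satisfy the same sentences whose quantifier rank and moduli are at most $r$. In a finite relational signature, this equivalence has finitely many classes. It is preserved by disjoint unions and by quantifier-free redefinitions of the relations \cite{C90,M04}.

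\begin{thm}\label{Tlinear}
For each definable hereditary class $\mathcal C$, there is a constant $K_{\mathcal C}$ with the following property. If $\sigma\in\mathcal C$ has at least three vertices and has a primitive extension in $\mathcal C$, then
\[
p_{\mathcal C}(\sigma)\leq K_{\mathcal C}\,d(\sigma)\leq K_{\mathcal C}\,\nu(\sigma).
\]
\end{thm}

\begin{proof}
Primitivity is expressible in monadic second-order logic. So we can choose $r$ such that being a primitive member of $\mathcal C$ is invariant under $r$-equivalence. Consider nonempty words whose letters are pairs of labels. View them as structures with relations for the letters, the order, the successor, and the first and last positions. There is $L$ such that each of them is $r$-equivalent to one of length at most $L$.

We may assume that $d(\sigma)\geq1$. Let $\tau\in\mathcal C$ be a smallest primitive extension of $\sigma$. By Theorem~\ref{Tstrands} and heredity, $V(\tau)\setminus V(\sigma)$ is partitioned into at most $20d(\sigma)$ strands of $\tau$. It suffices to prove that each of them has at most $L+3$ vertices.

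Suppose that one of them, $(q_0,\dots,q_k)$, is longer. Set $d_j=\tau(q_j,q_{j-1})$, and let $w$ be the word $(c_2,d_2)\cdots(c_{k-1},d_{k-1})$. Its length exceeds $L$. Let $\rho=\tau-\{q_2,\dots,q_{k-1}\}$. Expand $\rho$ by unary relations which mark $q_0$, $q_1$, $q_k$ and the inner vertices, and which record $(c_k,d_k)$ at $q_k$ and $\tau(q_2,z)$ at each outer vertex $z$.

For $2\leq j\leq k-1$, the labels at $q_j$ are given by the following rules.
\begin{itemize}
\item Towards $q_{j-1}$, the label is $d_j$.
\item Towards the other earlier vertices and the inner vertices, it is $c_j$.
\item Towards an outer vertex, it is the label recorded there.
\item Towards $q_k$, it is $d_k^\star$ if $j$ is the last position of $w$, and $c_k^\star$ otherwise.
\end{itemize}
So $\tau$ is obtained from the disjoint union of $\rho$ and $w$ by a quantifier-free redefinition. Replace $w$ by an $r$-equivalent word of length at most $L$, and apply the same redefinition. The result is $r$-equivalent to $\tau$, so it is a primitive member of $\mathcal C$. It contains $\rho$, hence $\sigma$, and it is smaller than $\tau$. This is a contradiction.
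\end{proof}

\begin{rem}
Definability cannot be omitted. Let $f$ be any function from the integers to the positive integers. For $n\geq5$, let $G_n$ consist of two cycles of length $n$ joined by a path with $f(n)$ internal vertices. Let $\mathcal C$ be the class of induced subgraphs of the graphs $G_n$. The disjoint union of two cycles of length $n$ has defect $2$, and its primitive bound in $\mathcal C$ is $f(n)$.
\end{rem}

\subsection{Permutations}

A \emph{permutation} $\pi$ is a set $V$ with two linear orders $<_1$ and $<_2$. We label a pair by its comparisons in the two orders. The clans are then the common intervals of the two orders. We write $p(\pi)$ for the primitive bound in the class of all permutations.

Let $\pi$ be imprimitive with $|V|\geq3$, and let $\mu(\pi)$ be the number of its atoms. A vertex $w$ is a \emph{corner} if $V\setminus\{w\}$ is a clan, that is, if $w$ is extreme in both orders. There are at most two corners. Set
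\[
\eta(\pi)=
\begin{cases}
2&\text{if $\pi$ has two corners,}\\
0&\text{if $\pi$ has no corner and no clan other than $V$ contains all atoms,}\\
1&\text{otherwise.}
\end{cases}
\]
Call a clan \emph{dominating} if it has at least two vertices and meets every atom. Dominating clans play a role similar to that of the inclusive clans of \cite{BIW14}. Let $u$ and $v$ be the first and last vertices for $<_1$.

\begin{lem}\label{Ldom}
If $\eta(\pi)=0$, then $V$ is the only dominating clan. If $\eta(\pi)\leq1$, then for some $w\in\{u,v\}$, $V$ is the only dominating clan containing $w$.
\end{lem}

\begin{proof}
Let $\eta(\pi)=0$, and suppose that $C$ is maximal among the dominating clans other than $V$. Some atom $I$ is not contained in $C$. It overlaps $C$, so $|I|=2$. By maximality, $C\cup I=V$. The vertex of $I\setminus C$ is then a corner, a contradiction.

Now suppose that $C\ni u$ and $C'\ni v$ are dominating clans other than $V$. Then $v\notin C$ and $u\notin C'$. Since $C$ contains an atom, it meets $C'$. So $C$ and $C'$ overlap and cover $V$. The clan $C\setminus C'$ contains no atom, hence equals $\{u\}$. Thus $u$ is a corner, and by symmetry so is $v$.
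\end{proof}

\begin{lem}\label{Ltight}
Let $\tau$ be a 2-structure, and let $X\subseteq V(\tau)$ with $|X|\geq3$. Suppose that every clan of $\tau$ containing two vertices of $X$ contains $X$. Then $\tau[Y]$ is primitive for some $Y\supseteq X$.
\end{lem}

\begin{proof}
Take $Y\supseteq X$ minimal such that $\tau[Y]$ satisfies the hypothesis. Suppose that $D$ is a nontrivial clan of $\tau[Y]$. If $X\subseteq D$, then $\tau[D]$ satisfies the hypothesis. Otherwise $|D\cap X|\leq1$. Delete all vertices of $D$ but one, keeping the vertex of $D\cap X$ if there is one. A clan of the smaller substructure becomes a clan of $\tau[Y]$ when the kept vertex, if present, is replaced by $D$. So the smaller substructure satisfies the hypothesis. Both cases contradict minimality.
\end{proof}

The pairing in the next proof is inspired by the one used for connectivity augmentation by Eswaran and Tarjan \cite{ET76}.

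\begin{thm}\label{Tperm}
For every imprimitive permutation $\pi$ on at least three points,
\[
p(\pi)=\left\lceil\frac{\mu(\pi)+\eta(\pi)}{2}\right\rceil.
\]
\end{thm}

\begin{proof}
Write $\mu=\mu(\pi)$ and $\eta=\eta(\pi)$. Consider a primitive extension with $k$ new points. Each new point has a position in each of the two orders, which gives $2k$ positions. Every atom must be split, so some position lies between two of its vertices. As distinct atoms share at most one vertex, this uses $\mu$ distinct positions. A corner cannot remain extreme in both orders, so some position lies beyond it. These positions are inside no atom, and they are different for different corners. Finally, suppose that a clan $J\neq V$ contains all atoms. Then some position is inside no atom, since otherwise $J$ and the new points form a nontrivial clan. In all cases, $2k\geq\mu+\eta$.

Conversely, set $k=\lceil(\mu+\eta)/2\rceil$. If $\eta\leq1$, we may assume that $w=u$ in Lemma~\ref{Ldom}, by reversing $<_1$ if necessary. Choose
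\[
(a,b)\in\{(0,0),(1,0),(1,1),(2,1)\}\quad\text{with}\quad a+b=2k-\mu.
\]
Form the list $T_1,\dots,T_{2k}$ of $a$ copies of $\{u\}$, then the atoms from left to right for $<_1$, then $b$ copies of $\{v\}$. Since $a+b\geq\eta$, Lemma~\ref{Ldom} shows that a clan with at least two vertices which meets all the $T_i$ equals $V$. Since clans are intervals of $<_1$,
\begin{equation}\label{Ebetween}
\text{a clan which meets $T_i$ and $T_j$ contains $T_l$ for $i<l<j$.}
\end{equation}
We make one exception. If $\mu=1$ and $\eta=2$, we use instead the list $\{u\},I,I,\{v\}$, where $I$ is the atom. In all cases, at least one of $T_j$ and $T_{j+k}$ is an atom for each $j\leq k$. If $k\geq2$, then $T_k$ and $T_{k+1}$ are atoms.

For $1\leq j\leq k$, add a point $z_j$, placed in $<_1$ according to $T_j$ and in $<_2$ according to $T_{j+k}$, as follows. If the set in question is an atom, put $z_j$ between two of its vertices. If it is a singleton $\{w\}$, the other set is an atom $I$, and we put $z_j$ so that $w$ lies between $z_j$ and some vertex of $I\setminus\{w\}$. New points which fall in the same gap are ordered arbitrarily. Let $\tau$ be the resulting permutation. Its construction gives the following rule: if one of $T_j,T_{j+k}$ is an atom contained in a clan of $\tau$, then this clan contains $z_j$, and hence meets the other set.

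Let $D$ be a clan of $\tau$ such that $C=D\cap V$ has at least two vertices. Then $C$ contains an atom $T_i$. We show that $C=V$. If $k=1$, or in the exceptional case, this follows at once from the rule. Otherwise, assume that $i\leq k$, the case $i>k$ being symmetric. We use the rule and \eqref{Ebetween} in turn. The clan $C$ meets $T_{i+k}$, so it contains $T_k$. Hence it meets $T_{2k}$, so it contains $T_{k+1}$. Hence it meets $T_1$. By \eqref{Ebetween}, it meets every set of the list, and so $C=V$.

By Lemma~\ref{Ltight}, $\tau$ contains a primitive extension of $\pi$. Thus $p(\pi)\leq k$.
\end{proof}

\begin{rem}
The increasing permutation on $n\geq3$ points has $\mu=n-1$ and $\eta=2$. This recovers the extremal value $\lceil(n+1)/2\rceil$ of \cite{BRV11}, and shows that the linear growth in Theorem~\ref{Tlinear} is attained. We do not know an exact formula for posets.
\end{rem}

\end{document}
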